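# Tracking an unstable source over a MIMO Gaussian channel at the Shannon limit: a fractal code and an isoperimetric converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-delay estimation of an unstable vector Gauss–Markov source over a MIMO Gaussian channel with feedback. Let $p_*$ be the power at which the capacity equals $\log|\det A|$. We show that no linear code, even a time-varying one with memory, improves on the known majorization threshold, which can be far above $p_*$. We construct a nonlinear code whose mean squared error at power $p_*+\delta$ is polynomial in $1/\delta$. We also prove a converse for all codes that can exceed the causal rate–distortion bound by a power of $1/\delta$. For a scalar source and $n\ge2$ equal subchannels, the optimal error lies between $\delta^{-2n+o(1)}$ and $\delta^{-(3n-1)-o(1)}$. The rate–distortion bound is only of order $\delta^{-1}$.

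## 1. Setting and previous results

We use the model of Han, Kostina, Hassibi and Sabag [1]:
$$S_{t+1}=AS_t+W_t\in\mathbb R^k,\qquad Y_t=HX_t+Z_t\in\mathbb R^n,\qquad t\ge0 .$$
The vectors $S_0,W_t\sim N(0,Q)$ and $Z_t\sim N(0,I)$ are independent, and $Q$ is positive definite. The channel matrix is $H=\operatorname{diag}(h_i)$ with $h_1\ge\dots\ge h_n>0$.

The eigenvalues $\lambda_j$ of $A$ lie outside the unit circle and need not be distinct. Put $r_j=\log|\lambda_j|$, ordered so that $r_1\ge\dots\ge r_k>0$, and $R=\sum_j r_j$. Let $s$ be the size of the largest Jordan block of $A$.

Let $\mathcal F_t=\sigma(Y_0,\dots,Y_{t-1})$. In a *code*, $X_t$ is a measurable function of $S_0,\dots,S_t$, of $Y_0,\dots,Y_{t-1}$ and of private randomness. The estimate $\hat S_t$ is $\mathcal F_t$-measurable. The code is *linear* if the encoding maps are affine and the private randomness is Gaussian. Write
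$$\langle x_t\rangle=\limsup_{T\to\infty}\frac1T\sum_{t<T}x_t .$$
Let $D(p)$ be the infimum of the distortion $\langle\mathbb E|S_t-\hat S_t|^2\rangle$ over codes of power $\langle\mathbb E|X_t|^2\rangle\le p$.

Letting $\hat S_t$ also use $Y_t$ changes no threshold or exponent below, because the optimal predicted and filtered error covariances satisfy $P_{t+1}=AP_t^+A^T+Q$.

For nonnegative vectors, $x\prec y$ denotes majorization after padding with zeros. That is, the totals agree, and for every $j$ the $j$ largest entries of $x$ sum to at most the $j$ largest entries of $y$. For subchannel rates $c\in\mathbb R_+^n$ define
$$\mathcal P(c)=\sum_i\frac{e^{2c_i}-1}{h_i^2},\qquad p_*=\min_{\sum c_i=R}\mathcal P(c),\qquad p_{\rm lin}=\min_{r\prec c}\mathcal P(c).$$
The first minimum is attained at the water-filling vector $c^*$, where $e^{2c_i^*}=\max(1,\nu h_i^2)$ for some $\nu>0$. Thus $p>p_*$ says exactly that the Shannon capacity exceeds $R$.

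The ratio $p_{\rm lin}/p_*$ can be arbitrarily large. For a scalar source $A=a>1$ and $H=I_n$, we have $p_{\rm lin}=a^2-1$ and $p_*=n(a^{2/n}-1)$.

**Linear codes.** The main theorem of [1] gives finite distortion when the modes can be partitioned among the subchannels so that each subchannel's capacity exceeds its load. Zaidi, Yüksel, Oechtering and Skoglund [3] gave a sufficient condition of majorization type for time-varying linear codes. Jin, Li, Hara and Chen [2] solved the problem for time-invariant linear codes when every unstable eigenvalue has geometric multiplicity one. Under a total power constraint their condition amounts to $p>p_{\rm lin}$, which supersedes the partition condition.

**Nonlinear codes.** For plants without process noise, every $p>p_*$ suffices [4,5]. The anytime theory of Sahai and Mitter reaches the Shannon capacity of the Gaussian feedback channel for bounded disturbances [6]. It also treats scalar Gaussian sources with a decoding delay [7]. These results concern finiteness and give no growth rate for $D(p)$ as $p\downarrow p_*$.

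**Converses for all codes.** Finite distortion requires $p\ge p_*$ [5,8]. The best quantitative converse we know compares the capacity with the causal rate–distortion function [9]. For diagonalizable $A$, it gives a lower bound of order $1/\delta$ on $D(p_*+\delta)$.

## 2. New results

Let $r^{(m)}$ be the vector in which each $r_j$ is replaced by $m$ copies of $r_j/m$. Define
$$m=\min\{m'\ge1:\ r^{(m')}\prec c^*\},\qquad \kappa=r_1/c_1^* .$$
The $j$ largest entries of $c^*$ sum to at least $jR/n$. Hence
$$\kappa\le m\le\lceil nr_1/R\rceil\le n .$$

Throughout, $0<\delta\le1$. The letter $K$ denotes positive constants that may change from line to line. They may depend on $A,Q,H$ and on fixed exponents, but not on $\delta$, $\varepsilon$, $t$ or the code.

**Theorem 1 (achievability).** There is an explicit code showing that
$$D(p_*+\delta)\le K\delta^{-3ms}.$$
If $m=1$, then $D(p_*+\delta)\le K\delta^{-s}$. If $A$ is diagonalizable, then $D(p_*+\delta)\le K_\gamma\delta^{-\gamma}$ for every $\gamma>3m-1$.

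The first two bounds hold at every time, as does the power bound. They hold for any initial state and disturbances that have uniformly bounded second moments and are independent of the channel noise.

**Theorem 2 (converse for all codes).** We always have $D(p_*+\delta)\ge K^{-1}\delta^{-1}$. If $\kappa>1$, then
$$D(p_*+\delta)\ge K_\gamma^{-1}\delta^{-\gamma}\qquad\text{for every }\gamma<2\kappa .$$

**Theorem 3 (all linear codes).** Some linear code of power at most $p$ has finite distortion if and only if $p>p_{\rm lin}$.

Theorems 1 and 2 replace the partition condition of [1] by an exact one: $D(p)<\infty$ if and only if $p>p_*$. That threshold is what [4–7] lead one to expect. The new contributions are the polynomial bounds of Theorem 1, the exponent $2\kappa$ of Theorem 2, and the converse of Theorem 3, which assumes neither time invariance nor finite memory nor any Jordan structure.

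When the gains are equal, $m=\lceil\kappa\rceil$, and we obtain a dichotomy.

**Corollary.** Let $A$ be diagonalizable and $H=hI_n$, so that $\kappa=nr_1/R$.

- If $\kappa\le1$, then $D(p_*+\delta)\asymp\delta^{-1}$.
- If $\kappa>1$, then $\delta^{-2\kappa+o(1)}\le D(p_*+\delta)\le\delta^{-(3\lceil\kappa\rceil-1)-o(1)}$.

So the exponent jumps from $1$ to more than $2$ exactly when linear codes stop reaching the Shannon limit. Beyond that point it is of order $\kappa$.

## 3. A nearly space-filling curve

Assouad [10] proved that bi-Hölder curves like the one below exist. We need to control the constants as the dimension of the curve approaches that of the space. Distances in $\mathbb R^m$ are taken in the maximum norm.

**Lemma 4.** Fix $m\ge2$. For $0<\varepsilon\le1/10$ there are $d\in(1,m)$ with $m-d\le K\varepsilon$, and $\Gamma:\mathbb R\to\mathbb R^m$ with $\Gamma(0)=0$, such that
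$$K^{-1}\varepsilon|x-y|^{1/d}\le|\Gamma(x)-\Gamma(y)|\le K|x-y|^{1/d}.\tag{1}$$
Moreover, let $\omega(x,\tau)=\sup\{|x-y|:|\Gamma(x)-\Gamma(y)|\le\tau\}$. For every unit interval $J$ and every $0<\tau\le\varepsilon^2/K$,
$$\int_J\omega(x,\tau)^2\,dx\le K\varepsilon(\tau/\varepsilon)^{2d}.\tag{2}$$

*Proof.* Put $\sigma=(1-2\varepsilon)/5$ and define $d$ by $2\varepsilon^d+5^m\sigma^d=1$. The left side exceeds $1$ at $d=1$ and is below $1$ at $d=m$, so $1<d<m$. Also $5^{m-d}<(1-2\varepsilon)^{-d}$, so $m-d\le K\varepsilon$.

**Construction.** A *gated cube* is an axis-parallel cube with distinct entry and exit facets. The centres of these facets are its *gates*. A gated cube of side $L$ has the following children.

- Its concentric *core*, of side $(1-2\varepsilon)L$, is cut into $5^m$ *large* children of side $\sigma L$.
- Two *small* children of side $\varepsilon L$ join the gates to the centres of the corresponding facets of the core. In each, the two joined points are centres of opposite facets.

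Order the children from the entry small child, along a Hamiltonian path of the grid $\{1,\dots,5\}^m$, to the exit small child.

Such a path exists. Snaking through the last $m-1$ coordinates gives a spanning $5\times5^{m-1}$ rectangular grid. In a rectangular grid with odd sides at least $5$, any two distinct vertices with the chessboard colour of the corners are joined by a Hamiltonian path [11]. Our two endpoints have all coordinates odd, so they have that colour.

Gate each child by the facets through which this chain enters and leaves it. The children have disjoint interiors, and consecutive children share a gate. Give each cube of side $L$ a parameter interval of length $L^d$, divided among its children in order. Iterating defines a continuous map $\Gamma$ that sends each interval into its cube and its endpoints to the gates.

A cube with opposite gates can be made the first child, or the last child, of a larger cube with opposite gates. Alternating these two choices extends $\Gamma$ to $\mathbb R$. Translate so that $\Gamma(0)=0$.

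**Step 1.** *If $x$ lies in a cube's interval and $x'$ is an endpoint of that interval, then $|\Gamma(x)-\Gamma(x')|\le8|x-x'|^{1/d}$.*

The two endpoints are treated alike, so take $x'=0<x$. Pass to the first child as long as its interval contains $x$, and rescale. We may then assume that the cube $B_0$ has side $1$ and that $x^{1/d}>\varepsilon$.

Let $B_{i+1}$ be the first large child of $B_i$, and choose $j$ with $\sigma^{j+1}<x^{1/d}\le\sigma^j$. The arc $\Gamma([0,x])$ is covered by the chain consisting of the first small children of $B_0,\dots,B_{j-1}$, followed by $B_j$. Its diameter is at most $\varepsilon/(1-\sigma)+\sigma^j\le8x^{1/d}$.

**Step 2.** *If $x$ lies in the interval of a cube $B$ and $x'$ is the nearer endpoint, then $\operatorname{dist}(\Gamma(x),\partial B)\ge\varepsilon|x-x'|^{1/d}$.*

Let $B$ have side $1$, with $x'=0<x\le1/2$. Choose $j$ with $\varepsilon^{j+1}<x^{1/d}\le\varepsilon^j$. If $j=0$, then $\Gamma(x)$ is in the core and the claim holds.

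If $j\ge1$, then $\Gamma(x)$ is in the core or the last child of the $j$-fold iterated first child of $B$. That cube has side $\varepsilon^j$ and opposite gates. So $\Gamma(x)$ is at distance at least $\varepsilon^{j+1}$ from the entry facet of $B$, and at least $(1-\varepsilon)/2$ from the other facets.

**Step 3: proof of (1).** Take the smallest cube whose interval contains $x\ne y$, and rescale it to side $1$. The endpoints of its children's intervals cut the segment from $x$ to $y$ into at most $5^m+2$ pieces. Step 1 applies to each piece, which gives the upper bound.

Put $\Delta=|\Gamma(x)-\Gamma(y)|$. Let $x',y'$ be the nearer endpoints of the two child intervals containing $x,y$. The two children have disjoint interiors, so Step 2 gives
$$|x-x'|^{1/d},\ |y-y'|^{1/d}\le\Delta/\varepsilon .$$
Distinct endpoints of child intervals map to gates at least $\sigma/2$ apart, except for the two endpoints of a small child. Those have parameter distance $\varepsilon^d$ and spatial distance $\varepsilon$. In all cases, by Step 1,
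$$\tfrac\sigma2|x'-y'|^{1/d}\le|\Gamma(x')-\Gamma(y')|\le\Delta+16\Delta/\varepsilon .$$
Subadditivity of $u\mapsto u^{1/d}$ now gives $|x-y|^{1/d}\le K_0\Delta/\varepsilon$ for a constant $K_0\ge1$.

**Step 4: proof of (2).** By Step 3, $\omega\le(K_0\tau/\varepsilon)^d$. We claim that
$$|\{x\in J:\omega(x,\tau)>L^d\}|\le K\tau/L\qquad\text{for }\tau\le L\le K_0\tau/\varepsilon.\tag{3}$$
Integrating (3) against $2dL^{2d-1}\,dL$ and adding $\tau^{2d}$ gives (2).

The restriction on $\tau$ lets us assume $L\le\varepsilon$. Partition $\mathbb R$ by the intervals of the maximal cubes of side at most $L$. If $x$ belongs to such a cube $B$ and $\omega(x,\tau)>L^d$, then $\Gamma(x)$ is within $\tau$ of $\partial B$.

Suppose $B$ is a large child, so its side is at least $\sigma L$. Subdivide it into maximal descendants of side at most $\tau$. Their sides are at least $\varepsilon\tau$. Those within $\tau$ of $\partial B$ occupy at most a fraction $K\tau/L$ of its volume. The ratio of parameter length to volume is $(\text{side})^{d-m}$, which varies here by a factor at most $(K_0\varepsilon^{-2})^{m-d}\le K$. So they also occupy at most a fraction $K\tau/L$ of the interval of $B$.

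If $B$ is a small child, its parent has side in $(L,L/\varepsilon]$. Almost every parameter belongs to at most $K\log(1/\varepsilon)$ cubes with side in this range. Each has an interval of length at most $1$ and gives a fraction $2\varepsilon^d$ of it to small children. These children therefore cover a part of $J$ of measure at most $K\varepsilon^d\log(1/\varepsilon)\le K\varepsilon\le K\tau/L$. This proves (3). ∎

## 4. The code: proof of Theorem 1

The curve turns one fast mode into $m$ slow ones, which are then tracked linearly. Tracking an auxiliary unstable process is an idea from [6], and fractal maps were used for analog coding in [12]. The next lemma combines the Schalkwijk–Kailath recursion [13] with time sharing as in [3].

**Lemma 5.** Let $\rho\prec c$, where $\rho$ has positive entries and $c\in\mathbb R_+^n$. There is a deterministic assignment of subchannel uses to streams, one stream per entry of $\rho$, with the following property.

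Suppose stream $i$ is a real process satisfying $U_{t+1}=e^{\rho_i}U_t+V_t$. Suppose it is known causally to the encoder and is independent of the noise samples assigned to it. Put $V_{-1}=U_0$ and $v_q=\sup_t\|V_t\|_q$. Then for every $\eta>0$ there is a linear code for this stream with
$$\|U_t-\hat U_t\|_q\le K_q(\eta^{-1}+v_q)\qquad(q\ge2).$$
Its power when it uses subchannel $l$ is at most $(1+K\eta^2v_2^2)(e^{2c_l}-1)/h_l^2$. The constants are uniform when $\rho$ and $c$ are multiplied by a common factor in $[1,m]$.

*Proof.* After padding with zeros, $\rho$ is a convex combination $\sum_\pi w_\pi\,\pi c$ of permutations of $c$ [14]. At time $t$, use a permutation maximizing $(t+1)w_\pi-N_\pi(t)$, where $N_\pi(t)$ counts its earlier uses. The deficits $tw_\pi-N_\pi(t)$ sum to zero and stay above $-1$, so they are bounded. Hence the rates $c(t)$ received by stream $i$ satisfy
$$|L_t-\rho_it|\le K,\qquad\text{where }L_t=\sum_{u<t}c(u).$$

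Put $g_t=\eta e^{L_t-\rho_it}$, $\hat U_0=0$ and $E_t=g_t(U_t-\hat U_t)$. On the assigned subchannel, of gain $h$, send $h^{-1}\sqrt{e^{2c(t)}-1}\,E_t$. Nothing is sent when $c(t)=0$. From the output $y_t$, update
$$\hat U_{t+1}=e^{\rho_i}\Big(\hat U_t+g_t^{-1}e^{-2c(t)}\sqrt{e^{2c(t)}-1}\;y_t\Big).$$
With $z_t$ the corresponding noise sample,
$$E_{t+1}=e^{-c(t)}E_t-\sqrt{1-e^{-2c(t)}}\,z_t+g_{t+1}V_t .$$
So $E_t$ is the sum of a centred Gaussian of variance at most $1$ and the independent term
$$\sum_{u=0}^te^{-(L_t-L_u)}g_uV_{u-1}.$$
This term has $L^q$ norm at most $K\eta v_q$. Both claims follow, since $g_t\ge\eta/K$. ∎

**Reduction to scalar recursions.** Let $J=TAT^{-1}$ be the real Jordan form. Let $O$ be the block-diagonal orthogonal matrix that carries the signs and rotation angles of the eigenvalues. It commutes with $J$. The coordinates of $\xi_t=O^{-t}TS_t$ therefore satisfy
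$$\xi^j_{t+1}=e^{r_j}\xi^j_t+\sum_lN_{jl}\xi^l_t+w^j_t,\qquad \|w_t^j\|_2\le K,$$
with constant coefficients $N_{jl}$. The coordinates fall into $s$ levels. The sum involves only the previous level and is empty at level 1.

We construct estimates $\hat\xi^j_t$ level by level. Fix $j$ and put $a=e^{r_j}$. Both terminals can compute
$$\zeta_0=0,\qquad \zeta_{t+1}=a\zeta_t+\sum_lN_{jl}\hat\xi^l_t .$$
The process $x_t=\xi_t^j-\zeta_t$ satisfies
$$x_{t+1}=ax_t+\tilde w_t,\qquad \tilde w_t=w_t^j+\sum_lN_{jl}(\xi_t^l-\hat\xi_t^l).$$
It depends only on the source and on noise samples assigned to earlier levels, as Lemma 5 requires. Put $\tilde w_{-1}=x_0$ and $M=\max(1,\sup_t\|\tilde w_t\|_2)$.

**Linear case.** Let $r\prec c$. Apply Lemma 5 directly to the processes $x_t$, with $\eta=\sqrt\varepsilon/M$. The total power is at most $(1+K\varepsilon)\mathcal P(c)$, and $\|x_t-\hat x_t\|_2\le K\varepsilon^{-1/2}M$. Set $\hat\xi^j_t=\zeta_t+\hat x_t$. Induction over the levels gives distortion at most $K\varepsilon^{-s}$.

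With $\varepsilon=\delta/K$, this proves the case $m=1$ of Theorem 1. It also proves sufficiency in Theorem 3.

**Encoder for $m\ge2$.** Take $\Gamma$ and $d$ from Lemma 4, and set
$$b=a^{1/d},\qquad U_t=b^t\,\Gamma(a^{-t}x_t)\in\mathbb R^m .$$
By (1), $U_{t+1}=bU_t+V_t$ with $|V_t|\le K|\tilde w_t|^{1/d}$. The same bound holds for $V_{-1}=U_0$. Hence $v_2\le v_{2d}\le KM^{1/d}$.

Over all $j$ we obtain $km$ real streams, whose rates satisfy $(m/d)r^{(m)}\prec(m/d)c^*$. Apply Lemma 5 with $\eta=\sqrt\varepsilon\,M^{-1/d}$. At every time the power is at most
$$(1+K\varepsilon)\,\mathcal P\big((m/d)c^*\big)\le p_*+K\varepsilon .$$
The tracking error satisfies $\|U_t-\hat U_t\|_{2d}\le K\varepsilon^{-1/2}M^{1/d}$.

**Decoder.** Let $\hat\theta_t$ be the smallest minimizer of $|\Gamma(\theta)-b^{-t}\hat U_t|$, which exists by (1). Put $\hat x_t=a^t\hat\theta_t$ and $\hat\xi_t^j=\zeta_t+\hat x_t$. Then
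$$|\Gamma(a^{-t}x_t)-\Gamma(\hat\theta_t)|\le2b^{-t}|U_t-\hat U_t| .\tag{4}$$
By (1), $|x_t-\hat x_t|\le(K|U_t-\hat U_t|/\varepsilon)^d$. Therefore
$$\|x_t-\hat x_t\|_2\le K\varepsilon^{-3d/2}M .$$
Induction over the levels gives distortion at most $K\varepsilon^{-3ms}$. Take $\varepsilon=\delta/K$.

**Diagonalizable $A$.** Now there is one level, and $\tilde w_t$ is Gaussian with bounded variance. So $\|U_t-\hat U_t\|_q\le K_q\varepsilon^{-1/2}$ for all $q$, and $\mathbb E|x_t-\hat x_t|^4\le K\varepsilon^{-6d}$.

Fix $\alpha>0$. The event $|U_t-\hat U_t|>\varepsilon^{-1/2-\alpha}$ has probability at most $K_q\varepsilon^{q\alpha}$. By Cauchy–Schwarz with $q$ large, it contributes at most $K$ to the mean squared error.

Off this event, (4) gives $|x_t-\hat x_t|\le a^t\omega(a^{-t}x_t,\tau_t)$ with $\tau_t=2b^{-t}\varepsilon^{-1/2-\alpha}$. The variable $a^{-t}x_t$ is centred Gaussian with variance in $[1/K,K]$. The suprema of its density over the intervals $[i,i+1]$, $i\in\mathbb Z$, therefore sum to at most $K$. For all large $t$, (2) bounds this part of the error by
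$$Ka^{2t}\varepsilon(\tau_t/\varepsilon)^{2d}\le K\varepsilon^{1-3m-2m\alpha}.$$
Since $\alpha>0$ is arbitrary, Theorem 1 follows. ∎

## 5. A robust isoperimetric inequality

Let $G=N(0,\operatorname{diag}(e^{2c_i^*}))$ be the capacity-achieving output law at power $p_*$. The next lemma says that when the output law is near $G$, a single yes/no question cannot be resolved faster than the rate of the best subchannel.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function. For $M>0$ define
$$\psi(u)=\min\{\varphi(\Phi^{-1}(u)),\ Mu,\ M(1-u)\},\qquad 0\le u\le1 .$$
This function is continuous, concave and symmetric about $1/2$.

**Lemma 6.** For every $0<\beta<e^{-c_1^*}$ there are $M$ and $K_1$ with the following property. Let $X$ be a random vector and $E$ an event. Let $Y=X+Z$, where $Z\sim N(0,I_n)$ is independent of $(X,1_E)$. Then
$$\mathbb E\,\psi(\mathbb P(E\mid Y))\ \ge\ \beta\,\psi(\mathbb P(E))-K_1\,\mathrm{KL}(P_Y\|G).$$

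*Proof.* Put $\alpha=e^{-c_1^*}$ and $\varrho=\sqrt{1-\alpha^2}$. Let $N$ be a standard normal variable.

**Step 1: Gaussian input.** Suppose $X\sim N(0,\operatorname{diag}(L_i^2))$ with $L_i=\sqrt{e^{2c_i^*}-1}$, so that $P_Y=G$. Let $\mathbb P(E)=\Phi(z)\in(0,1)$. We first compare $E$ with a half-space. This is a form of Borell's theorem [15], which we prove using a Lipschitz property found in [16].

The vector $\tilde Y=(e^{-c_i^*}Y_i)_i$ is standard Gaussian. Given $\tilde Y=y$, the coordinates of $X$ are distributed as $\sqrt{1-e^{-2c_i^*}}\,(L_iy_i+N_i)$, with independent standard normal $N_i$. Hence, for some measurable $f$ with values in $[0,1]$,
$$u(y):=\mathbb P(E\mid\tilde Y=y)=\mathbb Ef\big((L_iy_i+N_i)_i\big).$$
By the Neyman–Pearson lemma, shifting a standard Gaussian vector by $v$ changes $\Phi^{-1}(\mathbb Ef)$ by at most the Euclidean norm of $v$. So $\Phi^{-1}\circ u$ is Lipschitz with constant $L_1=\varrho/\alpha$.

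The Gaussian isoperimetric inequality states that the $\ell$-neighbourhood of a set of standard Gaussian measure $\Phi(t)$ has measure at least $\Phi(t+\ell)$. Apply it to the sublevel sets of $\Phi^{-1}\circ u$. It shows that $\Phi^{-1}(u(\tilde Y))$ has the law of $\chi(N)$ for some nondecreasing $L_1$-Lipschitz function $\chi$.

Put $u_1(t)=\Phi(\chi(t))$ and $u_2(t)=\Phi((z+\varrho t)/\alpha)$. Both have Gaussian mean $\Phi(z)$. Since $(z+\varrho t)/\alpha-\chi(t)$ is nondecreasing, there is $t_0$ with $u_2\le u_1$ to its left and $u_2\ge u_1$ to its right. With $\psi'$ the right derivative, concavity gives
$$\psi(u_2)-\psi(u_1)\le\psi'(u_1)(u_2-u_1)\le\psi'(u_1(t_0))\,(u_2-u_1).$$
Taking expectations, $\mathbb E\psi(\mathbb P(E\mid Y))\ge\mathbb E\psi(u_2(N))$.

Now write $\psi(\Phi(z))=\varphi(z)g(z)$, where $g(z)=\min\{1,M\Phi(-|z|)/\varphi(z)\}$. The Mills ratio is decreasing, so $g$ is nonincreasing in $|z|$. It equals $1$ on an interval $[-z_M,z_M]$, and $z_M\to\infty$ as $M\to\infty$. The identity
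$$\varphi(w)\,\varphi\Big(\frac{z-\alpha w}{\varrho}\Big)=\varphi(z)\,\varphi\Big(\frac{w-\alpha z}{\varrho}\Big)$$
gives
$$\mathbb E\psi(u_2(N))=\alpha\,\varphi(z)\,\mathbb Eg(\alpha z+\varrho N).$$
If $\varrho|N|\le(1-\alpha)z_M$, then $|\alpha z+\varrho N|\le\max(|z|,z_M)$, so $g(\alpha z+\varrho N)\ge g(z)$. Therefore
$$\mathbb E\psi(\mathbb P(E\mid Y))\ge\beta_1\psi(\mathbb P(E)),\qquad \beta_1=\alpha\,\mathbb P\big(\varrho|N|\le(1-\alpha)z_M\big).\tag{5}$$
Fix $M$ so large that $\beta_1>\beta$.

**Step 2: arbitrary input.** Suppose no $K_1$ works, and let $(X_j,E_j)$ violate the claim with $K_1=j$. Put
$$q_j=\mathbb P(E_j),\qquad u_j(y)=\mathbb P(E_j\mid Y_j=y),\qquad \ell_j=\mathrm{KL}(P_{Y_j}\|G).$$
By symmetry we may assume $0<q_j\le1/2$. Then
$$\mathbb E\psi(u_j(Y_j))<\beta\psi(q_j),\qquad \ell_j\le Mq_j/j.\tag{6}$$
Pass to a subsequence along which $q_j\to q$.

*Case $q>0$.* By Pinsker's inequality, $P_{Y_j}\to G$. Dividing characteristic functions shows that $X_j$ converges in law to the input of Step 1. Along a further subsequence, $(X_j,1_{E_j})$ converges in law. The densities of $Y_j$, and of $Y_j$ restricted to $E_j$, are expectations of bounded continuous functions of this pair. They therefore converge pointwise. Fatou's lemma and (5) give $\liminf\mathbb E\psi(u_j(Y_j))\ge\beta_1\psi(q)$, which contradicts (6).

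*Case $q=0$.* The squared Hellinger distance is at most the divergence. So, uniformly over Borel sets $C$,
$$\Big|\sqrt{P_{Y_j}(C)}-\sqrt{G(C)}\Big|\le\sqrt{\ell_j}=o(\sqrt{q_j}).\tag{7}$$
Choose $\eta>0$ such that $\psi(u)=Mu$ on $[0,\eta]$, and let $B_j=\{u_j>\eta\}$. By (6),
$$Mq_j\,\mathbb P(Y_j\notin B_j\mid E_j)\le\mathbb E\psi(u_j(Y_j))<\beta Mq_j .$$
Thus $\mathbb P(Y_j\in B_j\mid E_j)>1-\beta$. Markov's inequality gives $P_{Y_j}(B_j)\le q_j/\eta$, so $G(B_j)=O(q_j)$ by (7).

Given $E_j$, the density of $Y_j$ is at most $1$. The density of $G$ is bounded below on bounded sets. Hence the part of $B_j$ in any fixed bounded set has conditional probability tending to $0$. So there are $T_j\to\infty$ and signed coordinate vectors $\mathbf e_j$ such that, for large $j$, the set $C_j=B_j\cap\{y:y\cdot\mathbf e_j\ge T_j\}$ satisfies
$$\mathbb P(Y_j\in C_j\mid E_j)\ge\frac{1-\beta}{4n}.$$

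Shift this set outward, putting $C_j'=C_j+\mathbf e_j$. Comparing Gaussian densities gives
$$G(C_j')\le e^{-\alpha^2T_j}G(C_j)=o(q_j).$$
On the other hand, shifting $Z$ and applying Cauchy–Schwarz,
$$\mathbb P(Y_j\in C_j\mid E_j)=\mathbb E\big[1_{\{Y_j\in C_j'\}}\,e^{Z\cdot\mathbf e_j-1/2}\mid E_j\big]\le\sqrt{3\,\mathbb P(Y_j\in C_j'\mid E_j)} .$$
So $P_{Y_j}(C_j')\ge q_j/K$, which contradicts (7). ∎

## 6. Proof of Theorem 2

Fix a code of power at most $p_*+\delta$ and distortion $D<\infty$. Then $\mathbb E|S_T-\hat S_T|^2=O(T)$.

**Step 1: the information budget.** Put
$$\ell_t=\mathrm{KL}(P_{Y_t\mid\mathcal F_t}\|G),\qquad \iota_t=I(W_t;S_{t+1}\mid\mathcal F_{t+1}),\qquad \pi_i=(e^{2c_i^*}-1)/h_i^2 .$$
Here $\ell_t$ is random, while $\iota_t$ is a number. We have $h_i^2e^{-2c_i^*}\le1/\nu$, with equality whenever $\pi_i>0$. Hence
$$\begin{aligned}I(X_t;Y_t\mid\mathcal F_t)+\mathbb E\ell_t&=\mathbb E\,\mathrm{KL}\big(N(HX_t,I)\,\|\,G\big)\\&=R+\sum_i\frac{h_i^2(\mathbb EX_{t,i}^2-\pi_i)}{2e^{2c_i^*}}\le R+\frac{\mathbb E|X_t|^2-p_*}{2\nu}.\end{aligned}$$

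Let $\mathsf h_t$ be the conditional differential entropy of $S_t$ given $\mathcal F_t$. It is finite, since it lies between the entropies of $W_0$ and $S_t$. Because $W_t$ is independent of $(S_t,\mathcal F_{t+1})$,
$$\mathsf h_{t+1}-\mathsf h_t=\iota_t+R-I(S_t;Y_t\mid\mathcal F_t).$$
Data processing gives $I(S_t;Y_t\mid\mathcal F_t)\le I(X_t;Y_t\mid\mathcal F_t)$. The Gaussian entropy bound gives $\mathsf h_T\le O(\log T)$. Summing over $t$, we obtain
$$\langle\iota_t+\mathbb E\ell_t\rangle\le\delta/(2\nu).\tag{8}$$

**Step 2: the fastest mode has a flat posterior.** Let $a=|\lambda_1|$. Choose $v\ne0$ with $v^TA=\lambda_1v^T$, taking $v$ real if $\lambda_1$ is real. Put $u_t=\operatorname{Re}((a/\lambda_1)^tv)$. Then $1/K\le|u_t|\le K$, because for nonreal $\lambda_1$ the real and imaginary parts of $v$ are linearly independent.

The process $\xi_t=u_t^TS_t$ satisfies $\xi_{t+1}=a\xi_t+w_t$. Here $w_t=u_{t+1}^TW_t$ has variance $\sigma_t^2\in[1/K,K]$. Define
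$$\Theta_t=\xi_t+\sum_{j\ge t}a^{t-j-1}w_j,\qquad\text{so that }\Theta_{t+1}=a\Theta_t .$$
The sum has bounded variance and is independent of $(\xi_t,\mathcal F_t)$. Also $\mathbb E|S_t-\hat S_t|^2\ge\operatorname{tr}Q$. So $\Sigma_t=\operatorname{Var}(\Theta_t\mid\mathcal F_t)$ satisfies
$$\langle\mathbb E\Sigma_t\rangle\le KD,\qquad \mathbb E\Sigma_T=O(T).\tag{9}$$

Let $f_t$ be the conditional density of $\xi_t$ given $\mathcal F_t$, and let $b_t=\sup f_t$. The conditional density of $\Theta_t$ is a convolution of $f_t$, so it is also at most $b_t$.

Put $\hat w_t=\mathbb E[w_t\mid\xi_{t+1},\mathcal F_{t+1}]$. Gaussian integration by parts gives
$$\sigma_t^2f_{t+1}(x)=\mathbb E\big[w_t1_{\{\xi_{t+1}>x\}}\mid\mathcal F_{t+1}\big]\le\mathbb E[\hat w_t^2\mid\mathcal F_{t+1}]^{1/2}.$$
Since $I(w_t;\xi_{t+1},\mathcal F_{t+1})\le\iota_t$, the Gaussian rate–distortion bound gives $\mathbb E(w_t-\hat w_t)^2\ge\sigma_t^2e^{-2\iota_t}$. Thus $\mathbb E\hat w_t^2\le2\sigma_t^2\iota_t$, and (8) yields
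$$\langle\mathbb Eb_t^2\rangle\le K\delta.\tag{10}$$

A density bounded by $b$ has variance at least $1/(12b^2)$. By Cauchy–Schwarz, (9) and (10) imply $D\delta\ge1/K$. This is the first claim of the theorem.

**Step 3: the posterior width is large.** Assume $\kappa>1$, and fix $\beta$ with $1/a<\beta<e^{-c_1^*}$. With $\psi$ from Lemma 6, define
$$F_t(x)=\mathbb P(\Theta_t\le x\mid\mathcal F_t),\qquad \mu_t=\mathbb E\int_{\mathbb R}\psi(F_t(x))\,dx .$$
Given $\mathcal F_t$, the noise $Z_t$ is independent of $(X_t,\Theta_t)$. Apply Lemma 6 conditionally, to the input $HX_t$ and the event $\{\Theta_t\le x\}$:
$$\mathbb E[\psi(F_{t+1}(ax))\mid\mathcal F_t]\ge\beta\psi(F_t(x))-K_1\ell_t.\tag{11}$$
Iterating $\tau$ times gives
$$\mathbb E[\psi(F_{t+\tau}(a^\tau x))\mid\mathcal F_t]\ge\beta^\tau\psi(F_t(x))-\Lambda_t,\tag{12}$$
where $\Lambda_t=K_1\sum_{j<\tau}\beta^{\tau-1-j}\,\mathbb E[\ell_{t+j}\mid\mathcal F_t]$.

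By (8), $\langle\mathbb E\Lambda_t\rangle\le K\delta$ uniformly in $\tau$. By (10) and Markov's inequality, there is $K_2$, independent of $\tau$, with
$$\big\langle\mathbb P(b_t^2+\Lambda_t>K_2\delta)\big\rangle\le\tfrac12 .$$
We may assume $\delta$ is small. Let $\tau\ge0$ be the largest integer with $\beta^\tau\psi(1/4)\ge2K_2\delta$.

On the event $b_t^2+\Lambda_t\le K_2\delta$, the set $\{x:1/4\le F_t(x)\le3/4\}$ has length at least $1/(2\sqrt{K_2\delta})$. On this set the right side of (12) is at least $K_2\delta$. Integrating in $x$ and averaging in $t$ gives
$$\langle\mu_t\rangle\ge K^{-1}a^\tau\sqrt\delta.\tag{13}$$

**Step 4: an upper bound on the width.** The left side of (11) is nonnegative, so the error term $K_1\ell_t$ may be replaced by $\min\{\psi(F_t(x)),K_1\ell_t\}$. Chebyshev's inequality gives
$$\psi(F_t(x))\le M\min\Big\{1,\ \frac{\Sigma_t}{(x-\mathbb E[\Theta_t\mid\mathcal F_t])^2}\Big\}.$$
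Since $\int_{\mathbb R}\min(\Sigma/x^2,\ell)\,dx=4\sqrt{\Sigma\ell}$, integration yields
$$\mu_{t+1}\ge a\beta\mu_t-K\,\mathbb E\sqrt{\Sigma_t\ell_t},\qquad \mu_T\le4M\,\mathbb E\sqrt{\Sigma_T}=O(\sqrt T).$$
Sum the first inequality over $t<T$. Using $a\beta>1$, Cauchy–Schwarz, (8) and (9), we get
$$\langle\mu_t\rangle\le K\sqrt{D\delta}.\tag{14}$$

By (13) and (14), $D\ge a^{2\tau}/K$. Maximality of $\tau$ gives $\beta^\tau\le K\delta$. Therefore
$$D\ge K^{-1}\delta^{-2r_1/\log(1/\beta)}.$$
As $\beta\uparrow e^{-c_1^*}$, the exponent tends to $2\kappa$. ∎

## 7. Proof of Theorem 3

Sufficiency was proved in Section 4. For necessity, take a linear code of power at most $p$ and distortion $D<\infty$. The states, inputs and outputs are jointly Gaussian, so the following matrices are deterministic:
$$P_t=\operatorname{Cov}(S_t\mid\mathcal F_t),\qquad P_t^+=\operatorname{Cov}(S_t\mid\mathcal F_{t+1}),\qquad \Pi_t=\operatorname{Cov}(HX_t\mid\mathcal F_t).$$
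Write the eigenvalues of $\Pi_t$ in decreasing order as $e^{2c_{t,i}}-1$, and set $c_{t,i}=0$ for $i>n$. The trace rearrangement inequality gives
$$\mathbb E|X_t|^2\ge\operatorname{tr}(H^{-2}\Pi_t)\ge\mathcal P(c_t).$$

Let $B=\operatorname{Cov}(HX_t,S_t\mid\mathcal F_t)P_t^{-1/2}$. Then $BB^T\preceq\Pi_t$ in the semidefinite order, so
$$P_t^{-1/2}P_t^+P_t^{-1/2}=I-B^T(I+\Pi_t)^{-1}B\succeq(I+B^TB)^{-1}.$$
The $i$th smallest eigenvalue of the left side is therefore at least $e^{-2c_{t,i}}$.

Fix $j\le k$. The complex Schur form gives a $j\times k$ matrix $F$ of rank $j$ with $FA=A_jF$ and $\log|\det A_j|=r_1+\dots+r_j$. By Cauchy interlacing,
$$\det(FP_t^+F^*)\ge e^{-2\sum_{i\le j}c_{t,i}}\det(FP_tF^*).$$
With $q=\lambda_{\min}(Q)/\|A\|^2$, we also have
$$P_{t+1}=AP_t^+A^T+Q\succeq\big(1+q/\operatorname{tr}P_t\big)AP_t^+A^T .$$
Together these give
$$\frac12\log\frac{\det(FP_{t+1}F^*)}{\det(FP_tF^*)}\ge\sum_{i\le j}(r_i-c_{t,i})+\frac12\log\Big(1+\frac q{\operatorname{tr}P_t}\Big).$$

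By convexity of $\mathcal P$, the averages $T^{-1}\sum_{t<T}c_t$ are bounded, and any limit point $\bar c$ has $\mathcal P(\bar c)\le p$. Sum the last display over $t<T$. Since $\operatorname{tr}P_T=O(T)$ and $x\mapsto\log(1+q/x)$ is convex and decreasing,
$$\sum_{i\le j}\bar c_i\ge\sum_{i\le j}r_i+\tfrac12\log(1+q/D)\qquad(j=1,\dots,k).$$
For small $\varepsilon>0$, let $c\in\mathbb R_+^n$ have partial sums $\min\{R,(1-\varepsilon)\sum_{i\le j}\bar c_i\}$. Then $r\prec c$, so $p_{\rm lin}\le\mathcal P(c)<\mathcal P(\bar c)\le p$. ∎

## 8. What remains open

We have not determined the exact exponent when $\kappa>1$. For a scalar source and two equal subchannels it lies between $4$ and $5$. With unequal gains it can happen that $\kappa\le1<m$, and there our lower bound is only of order $1/\delta$.
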